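\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\title{All minimum cuts of symmetric submodular functions\\ by a backward scan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Xu recently proved that Cunningham's canonical decomposition, which records every minimum cut of a symmetric submodular function on \(n\) elements, can be computed in \(O(n^3)\) time. We give a simpler proof. The main task is to describe the minimum \(st\)-cuts for the last two elements \(s,t\) of a Queyranne ordering. We solve it with a linear-time backward scan of the ordering, run twice for each element. The scan replaces the forests, greedy bases and flows of the original proof.
\end{abstract}

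\section{Introduction}\label{sec:introduction}

Suppose we have a value oracle for a symmetric submodular function \(f\) on an \(n\)-element set \(V\). A minimum cut of \(f\) divides \(V\) into two nonempty sides on which \(f\) is as small as possible.

One minimum cut can be computed in \(O(n^3)\) time by Queyranne's algorithm \cite{queyranne1998}, and \(O(n^3)\) oracle calls also suffice for all inclusionwise minimal sides of minimum cuts \cite{nagamochi1998}. There may be exponentially many minimum cuts, but Cunningham's canonical decomposition \cite{cunningham1983,cunninghamEdmonds1980} stores them in a tree of linear size. Xu \cite{xu2026} showed that this tree can also be found in cubic time.

\begin{theorem}[Xu]\label{thm:main}
The canonical decomposition of a symmetric submodular function on \(n\) elements, and hence a representation of all its minimum cuts, can be computed from a value oracle in \(O(n^3)\) time.
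\end{theorem}

The algorithm follows a recursion that Chekuri and Xu \cite[Section~4.1]{chekuri2018} designed for hypergraphs. Each of its \(O(n)\) rounds examines the minimum \(st\)-cuts for the last two elements \(s,t\) of an ordering. For graphs \cite{arikati1999} and hypergraphs \cite{chekuri2018}, these cuts come from a maximum flow that is read off the ordering. The main step in \cite{xu2026} is the following general statement.

\begin{theorem}[Xu]\label{thm:digraph}
Let \(s,t\) be the last two elements of a Queyranne ordering of a symmetric submodular function on \(n\) elements. In \(O(n^2)\) time one can build a digraph that represents the minimum \(st\)-cuts.
\end{theorem}

Xu defines a nonnegative slack and shows that an \(st\)-cut is minimum exactly when both sides have slack zero. To describe the sets of slack zero, he builds a forest on each prefix of the ordering, takes greedy bases along the preorders of the last two forests, and proves that their subtree sums form flows. He then combines complementary slackness with an algorithm of Bixby, Cunningham and Topkis \cite{bixby1985}.

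We keep the slack and the characterization, both reproved below, and replace the rest by one lemma. The smallest set of slack zero that contains a given element and has a given last element can be listed from right to left in \(O(n)\) time (Lemma~\ref{lem:scan}). The candidates for its next member come from the ties in the ordering, and the first candidate to fail a one-call test tells us which one is right. The scan is related to the backward deletion in \cite{bixby1985}, but it skips whole intervals and needs no base. Passing from smallest sets to a digraph is the usual representation of a lattice of sets \cite{birkhoff1937}.

Section~\ref{sec:algorithm} proves Theorem~\ref{thm:digraph}. The step from there to Theorem~\ref{thm:main} is common to both proofs. It is only indicated in \cite{xu2026}, so we write it out in Section~\ref{sec:decomposition}, following Chekuri and Xu.

\section{Preliminaries}\label{sec:preliminaries}

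We abbreviate \(A\cup\{v\}\), \(A\setminus\{v\}\) and \(f(\{v\})\) to \(A+v\), \(A-v\) and \(f(v)\). For weights \(w\) on elements, \(w(A)\) is the total weight of \(A\). Throughout, \(f:2^V\to\mathbb R\) satisfies \(f(A)=f(V\setminus A)\) and \(f(A)+f(B)\ge f(A\cup B)+f(A\cap B)\) for all \(A,B\subseteq V\). Oracle calls, arithmetic operations and comparisons take unit time.

A \emph{cut} \((S,T)\) is a partition of \(V\) into two nonempty sides, and its value is \(f(S)=f(T)\). The least value of a cut is denoted by \(\lambda\). An \emph{\(st\)-cut} has \(s\in S\) and \(t\in T\). A vertex set of a digraph is \emph{closed} if it has no outgoing arc. A digraph on \(V\) \emph{represents the minimum \(st\)-cuts} if an \(st\)-cut \((S,T)\) has least value among \(st\)-cuts exactly when \(S\) is closed.

Given an ordering \(v_1,\ldots,v_n\) of \(V\), let \(V_j\) be the set of its first \(j\) elements, so \(V_0=\varnothing\). A set \emph{ends in} \(v_i\) if \(v_i\) is its element of largest index. The ordering is a \emph{Queyranne ordering} if
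\begin{equation}\label{eq:ordering}
f(V_{j+1})-f(v_{j+1})\le f(V_j+v_i)-f(v_i)\qquad(0\le j<i\le n).
\end{equation}
Choosing the elements greedily produces one in \(O(n^2)\) time.

\section{The algorithm and proof}\label{sec:algorithm}

Let \(v_1,\ldots,v_n\) be a Queyranne ordering, with \(s=v_{n-1}\) and \(t=v_n\). Following \cite{xu2026}, give \(v_1,\ldots,v_{n-1}\) the weights determined by \(w(V_j)=f(V_{j+1})-f(v_{j+1})\) for \(0\le j<n\). The \emph{slack} of a set \(A\) ending in \(v_i\) is
\[
r(A)=f(A)-f(v_i)-w(A-v_i).
\]
Call a nonempty set \emph{tight} if its slack is zero. Singletons and nonempty prefixes \(V_i\) are tight, and \eqref{eq:ordering} says that \(r(V_j+v_i)\ge0\) for \(j<i\).

\begin{lemma}\label{lem:uncross}
Every nonempty set has nonnegative slack. If \(A\) and \(B\) are tight and \(A\) contains the last element of \(B\), then \(A\cup B\) and \(A\cap B\) are tight.
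\end{lemma}

\begin{proof}
Let \(A,B\) be any nonempty sets such that \(A\) contains the last element of \(B\). Then \(A\cup B\) ends where \(A\) does, and \(A\cap B\) ends where \(B\) does. Since \(f\) is submodular and \(w\) is additive,
\begin{equation}\label{eq:uncross}
r(A)+r(B)\ge r(A\cup B)+r(A\cap B).
\end{equation}
If \(v_j,v_i\) are the last two elements of \(A\), with \(j<i\), then taking \(B=V_j\) gives
\[
r(A)\ge r(V_j+v_i)+r(A-v_i)\ge r(A-v_i).
\]
Thus \(r\ge0\) by induction on \(|A|\). The second claim now follows from \eqref{eq:uncross}.
\end{proof}

In an \(st\)-cut \((S,T)\), the side \(S\) ends in \(s\), the side \(T\) ends in \(t\), and their other elements partition \(V_{n-2}\). By symmetry \(w(V_{n-2})=f(V_{n-1})-f(s)=f(t)-f(s)\), so
\begin{equation}\label{eq:pair}
r(S)+r(T)=2\bigl(f(S)-f(t)\bigr).
\end{equation}
The \(st\)-cut \((V-t,\{t\})\) has value \(f(t)\). Therefore \emph{an \(st\)-cut is minimum if and only if both sides are tight}.

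For \(u\in V_{m-1}\), consider the tight sets that end in \(v_m\) and contain \(u\). The prefix \(V_m\) is one of them, and they are closed under intersection by Lemma~\ref{lem:uncross}. Let \(C_m(u)\) be the smallest. To compute it, we use the sets
\[
J_i=\{k:0\le k<i,\ V_k+v_i\text{ is tight}\},
\]
which also appear in \cite{xu2026}. Thus \(k\in J_i\) means that \(v_i\) was an allowed choice for position \(k+1\) of the ordering. We store each \(J_i\) as a decreasing list. These lists and the numbers \(f(v_i)\) and \(w(V_k)\) take \(O(n^2)\) time to prepare, once for all scans.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.8\textwidth}
\small
\begin{tabbing}
\qquad\=\qquad\=\qquad\=\kill
\textsc{Scan}\((m,u)\)\\
\(K\gets\varnothing\) and \(i\gets m\).\\
while \(i>0\)\\
\>\(K\gets K+v_i\).\\
\>Go down the list \(J_i\), testing whether \(V_k\cup K\) is tight and contains \(u\).\\
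\>Stop at the first \(k\) that fails, or at the end of the list.\\
\>\(i\gets\) the last \(k\) that passed.\\
return \(K\).
\end{tabbing}
\end{minipage}}
\caption{Listing the elements of \(C_m(u)\) from right to left.}
\label{fig:scan}
\end{figure}

\begin{lemma}\label{lem:scan}
The procedure \textsc{Scan}\((m,u)\) in Figure~\ref{fig:scan} returns \(C_m(u)\) in \(O(n)\) time.
\end{lemma}

\begin{proof}
Put \(C=C_m(u)\). We show that whenever \(v_i\) has just been added to \(K\), we have \(K=C\setminus V_{i-1}\). This holds for \(i=m\). Assume it for the current \(i\). Let \(v_j\) be the element of \(C\) preceding \(v_i\), and put \(j=0\) if there is none.

First, \(j\in J_i\). This is clear for \(j=0\). Otherwise \(V_j+v_i=(C\cup V_j)\cap V_i\), which is tight by two applications of Lemma~\ref{lem:uncross}.

Second, an index \(k\in J_i\) passes the test exactly when \(k\ge j\). If \(k\ge j\), then
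\[
V_k\cup K=C\cup(V_k+v_i),
\]
which contains \(u\) and is tight by Lemma~\ref{lem:uncross}. If \(k<j\), then \(V_k\cup K\) ends in \(v_m\) and omits \(v_j\in C\), so it fails by the definition of \(C\).

Hence the last index to pass is \(j\). If \(j>0\), the next round adds \(v_j\) and the invariant persists. If \(j=0\), the procedure returns \(K=C\).

The round that moves from \(i\) to \(j\) has at most \(i-j\) successful tests and at most one failure. There are therefore at most \(2m\) tests in total. Each takes one oracle call and constant further work: we keep a running sum \(w(K-v_m)\), and present \(V_k\cup K\) as the list \(K\) linked to the stored list \(v_k,\ldots,v_1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:digraph}]
For each \(u\in V_{n-2}\), create the arcs
\[
u\to v\quad\text{for }v\in C_{n-1}(u),\qquad\qquad v\to u\quad\text{for }v\in C_n(u).
\]
This takes \(O(n^2)\) time by Lemma~\ref{lem:scan}. Let \((S,T)\) be an \(st\)-cut. If \(S\) is tight, it contains \(C_{n-1}(u)\) for every \(u\in S-s\). Conversely, if it contains these sets, then it is their union together with \(\{s\}\), and so is tight by Lemma~\ref{lem:uncross}. Thus \(S\) is tight exactly when no arc of the first kind leaves \(S\). In the same way, \(T\) is tight exactly when no arc of the second kind enters \(T\). By \eqref{eq:pair}, the cut is a minimum \(st\)-cut exactly when \(S\) is closed.
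\end{proof}

\section{The canonical decomposition}\label{sec:decomposition}

A \emph{split} is a cut of value \(\lambda\) with at least two elements on each side. For \(n\le3\) there is nothing to decompose, so assume \(n\ge4\). Two cuts \emph{cross} if each side of one meets both sides of the other, and a split is \emph{good} if no split crosses it. For a partition \(P\) of \(V\), a \emph{\(P\)-split} is a split in which each side is a union of at least two parts of \(P\). Contracting each part to one element gives a symmetric submodular function \(f_P\), whose cuts all have value at least \(\lambda\).

We use the standard tree of a family of pairwise noncrossing splits \cite[Section~13.4]{schrijver2003}. Its leaves are the elements of \(V\), its inner nodes have degree at least three, and the edges between inner nodes induce the members of the family. Deleting an inner node partitions \(V\) into the \emph{branches} at that node. Any further split that crosses no member is a \(P\)-split for the partition \(P\) into branches at one node, and adding it to the family expands that node into an edge.

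\begin{theorem}[Cunningham and Edmonds \cite{cunninghamEdmonds1980}; Cunningham \cite{cunningham1983}]\label{thm:structure}
Let \(P\) be the partition into branches at an inner node of the tree of good splits. Either there is no \(P\)-split (the node is \emph{prime}), or one of the following holds.
\begin{itemize}
\item Every bipartition of \(P\) with at least two parts on each side is a \(P\)-split (\emph{brittle}).
\item In some cyclic order of \(P\), the \(P\)-splits are exactly the bipartitions into two intervals of at least two parts each (\emph{semibrittle}).
\end{itemize}
\end{theorem}

The \emph{canonical decomposition} is this tree, with the function \(f_P\), the type and any cyclic order at each inner node. It displays every split. The other minimum cuts are given by the leaves \(v\) with \(f(v)=\lambda\).

We first compute \(\lambda\) in \(O(n^3)\) time \cite{queyranne1998}. The next two lemmas are the split oracle and the recursion of \cite{chekuri2018}, stated for \(f\).

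\begin{lemma}\label{lem:oracle}
If \(|P|\ge4\), then in \(O(n^2)\) time one can find a \(P\)-split or two parts of \(P\) that no \(P\)-split separates.
\end{lemma}

\begin{proof}
Compute a Queyranne ordering of \(f_P\) and apply Theorem~\ref{thm:digraph}. Let \(s,t\) be the last two parts, and fix a third part \(x\). In the digraph, let \(S_0\) consist of the parts reachable from \(s\) or \(x\), and let \(T_0\) consist of the parts that can reach \(t\) or \(x\). Both \(S_0\) and the complement of \(T_0\) are closed.

Suppose a \(P\)-split \((S,T)\) has \(s\in S\) and \(t\in T\). It is a minimum \(st\)-cut of \(f_P\), so \(S\) is closed. If \(x\in S\), then \(\{s,x\}\subseteq S_0\subseteq S\), so \(S_0\) is a side of a \(P\)-split. If \(x\in T\), then \(\{t,x\}\subseteq T_0\subseteq T\), so \(T_0\) is a side of a \(P\)-split. We therefore test \(S_0\) and \(T_0\), and return \(s,t\) if neither gives a \(P\)-split.
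\end{proof}

\begin{lemma}\label{lem:recursion}
If \(|P|\ge3\), then at most \(|P|-3\) applications of Lemma~\ref{lem:oracle} yield a maximal family of pairwise noncrossing \(P\)-splits.
\end{lemma}

\begin{proof}
For \(|P|=3\) the family is empty. Otherwise apply Lemma~\ref{lem:oracle} and use induction. Write \(P/X\) for \(P\) with the parts inside \(X\) merged.

Suppose we obtain a \(P\)-split \((X,Y)\). The other \(P\)-splits that do not cross it are those with a side properly inside \(Y\) or \(X\), that is, the \(P/X\)-splits and the \(P/Y\)-splits. Splits of these two kinds do not cross each other. So we return \((X,Y)\) together with the families for \(P/X\) and \(P/Y\). The count holds because \(|P/X|+|P/Y|=|P|+2\).

Suppose we obtain two parts that no \(P\)-split separates, and let \(X\) be their union. Every \(P\)-split is then a \(P/X\)-split or equals \((X,V\setminus X)\), and this cut crosses no \(P/X\)-split. So we return the family for \(P/X\), adding \((X,V\setminus X)\) if \(f(X)=\lambda\). The count holds because \(|P/X|=|P|-1\).
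\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:recursion} to the partition into singletons and build the tree of the resulting family, in \(O(n^3)\) time. By maximality the family contains every good split. It remains to contract the edges whose splits are not good and to label the nodes.

Let \(yz\) be an edge between inner nodes. Consider the branches at \(y\) and at \(z\) that do not pass through \(yz\); there are at least two at each end. We claim that the split of \(yz\) is not good exactly when \(f(A\cup B)=\lambda\) for one such branch \(A\) at \(y\) and one such branch \(B\) at \(z\). Indeed, such a union gives a split crossing that of \(yz\). Conversely, if the split of \(yz\) is not good, then \(y\) and \(z\) arise from expanding a brittle or semibrittle node of the canonical tree, say with partition \(P\). Each branch under consideration is a part of \(P\) or a side of a \(P\)-split. In the brittle case, any \(A\) and \(B\) work. In the semibrittle case, these branches are intervals that partition the cyclic order, and we take \(A\) and \(B\) adjacent. This proves the claim, so testing these unions identifies the edges to contract.

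In the contracted tree, a node with three branches is prime. At any other inner node, join two branches when their union has value \(\lambda\). By Theorem~\ref{thm:structure}, the resulting graph is edgeless, complete or a cycle, which gives the type and the cyclic order.

Every union tested in these two steps is specified by a pair of edges in a tree of size \(O(n)\). Hence there are \(O(n^2)\) tests, each taking \(O(n)\) time to set up, and the total time is \(O(n^3)\).
\end{proof}

\paragraph{AI disclosure}
This note and its proofs were produced by Claude, an AI model.

\end{document}
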